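# Fractionation of polydisperse systems: laws of every order and a quantitative phase rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal law of fractionation, which compares two coexisting phases of a slightly polydisperse substance, is shown to be the first of an infinite sequence. The $k$th law compares any $k+1$ phases and is governed by the $k$th orthogonal polynomial of the parent distribution. Near a multiple point of the pure substance, we also find the volume of the region of the phase diagram where the number of phases exceeds the monodisperse Gibbs limit by $k$. It is proportional to a Hankel determinant of the parent's moments, of order $\sigma^{k(k+1)}$ in the width $\sigma$. For analytic free energies, the small-width expansion converges for every parent of sufficiently small range, although for a Gaussian parent it can diverge at all widths. At fixed density, pure size polydispersity broadens the triple temperature only at order $\sigma^4$.

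---

The particles of a real colloid, like the chains of a real polymer, are never all alike. When such a substance separates, each phase takes a different share of every species, and the number of phases has no fixed limit. A theory of multi-phase coexistence must therefore say what the phases contain, and over what range of conditions they are found together.

For a particular model free energy, both questions can be answered numerically [1,2]. Answers that hold for all substances have come from expanding in the width of the overall, or 'parent', distribution $p_P(\varepsilon)$. Evans, Fairhurst and Poon [3] treated two phases, and Evans [4] any two among many. They found that the normalized distributions differ by

$$\Delta p(\varepsilon)\to-\varepsilon\,p_P(\varepsilon)\,\Delta\mu_1^{\rm ex},\tag{1}$$

where $\mu_1^{\rm ex}$ is the slope of the excess chemical potential at the mean species, $\varepsilon=0$. Evans later obtained phase boundaries to second order in the width [5], and Sollich extended that calculation to the critical region [6].

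To my knowledge, three matters have remained unsettled. First, no sequel to Eq. (1) is known, and Xu and Baus [7] concluded that relations among the higher moments are generally not universal. Second, for more than two phases the second-order equations impose extra conditions [5], and the extent of the multi-phase regions has not been determined in general. Third, the convergence of the expansion, raised as a problem in Ref. [4], has been examined only numerically [7].

This paper addresses all three. The main results are the fractionation laws (9), of which Eq. (1) is the case $k=1$, and the phase rule (19). The tools are classical. Orthogonal polynomials of the parent have been used in numerical work on polydisperse fluids [8]. The passage from determinants to Wronskians is familiar from the flat limit of kernel matrices [9]. Successive substitution, and convex minimization over phase amounts, are standard in flash calculations [10].

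Let each particle carry a number $\varepsilon$, such as the fractional deviation of its radius or charge. Angle brackets denote averages over the normalized parent, which may contain delta functions. We take $\langle\varepsilon\rangle=0$ and $\langle\varepsilon^2\rangle=\sigma^2$, and suppose that every particle has $|\varepsilon|\le\ell$, with $\ell$ small. Unless stated otherwise, the constants in $O(\cdot)$ depend neither on the parent's shape nor on the amounts of the phases. For a parent of fixed shape, $\ell\propto\sigma$. Free energies and chemical potentials are in units of $k_BT$.

Phase $A$ holds a fraction $n_A$ of the particles, at density $\rho_A$, with normalized distribution $p_A$ and moments $\overline{\varepsilon^j}_A$. Define

$$w_A(\varepsilon)=\exp\left[\mu^{\rm ex}_A(0)-\mu^{\rm ex}_A(\varepsilon)\right],\tag{2}$$

and call its Taylor coefficients $w_{jA}$. In terms of those of $\mu^{\rm ex}$, they begin $w_1=-\mu_1^{\rm ex}$ and $w_2=\frac12(\mu_1^{\rm ex})^2-\mu_2^{\rm ex}$.

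At coexistence, $\rho_Ap_A\exp\mu_A^{\rm ex}$ is the same in every phase. Hence $p_A=z_Aw_Aq$ for a common distribution $q$ and positive constants $z_A$, which we scale so that $\sum n_Az_A=1$. The lever rule $\sum n_Ap_A=p_P$ and normalization then give

$$p_A=r_A\,p_P,\qquad r_A=\frac{z_Aw_A}{D},\qquad z_A=\frac1{\langle w_A/D\rangle},\qquad D=\frac{\sum_Bn_Bz_Bw_B}{\sum_Bn_Bz_B}.\tag{3}$$

Conversely, Eqs. (3) imply $\sum n_Ap_A=p_P\sum n_Az_A$. Integration gives $\sum n_Az_A=1$, so the lever rule is recovered.

Fix $k\ge1$. For the present we assume only that the first $k+1$ derivatives of $\mu^{\rm ex}$ are bounded on $[-\ell,\ell]$ in all the actual polydisperse phases. The function $D$ is a convex combination of the $w_B$, with $D(0)=1$. So $1/D$ and its derivatives are bounded, however many phases there are. Because $\langle\varepsilon\rangle=0$, we have $z_A=1+O(\sigma^2)$ and $r_A=1+O(\ell)$.

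The parent will enter through its Hankel determinants

$$H_k=\det\left[\langle\varepsilon^{i+j}\rangle\right]_{i,j=0}^{k};\qquad H_0=1,\quad H_1=\sigma^2,\quad H_2=\sigma^2\langle\varepsilon^4\rangle-\langle\varepsilon^3\rangle^2-\sigma^6.\tag{4}$$

At fixed shape $H_k\propto\sigma^{k(k+1)}$, and $H_k>0$ exactly when the parent has more than $k$ species. When $H_{k-1}>0$, let $\pi_k$ be the monic polynomial of degree $k$ that is orthogonal, under $\langle\cdot\rangle$, to all lower degrees.

Let $x_0,\dots,x_k$ be drawn independently from the parent, and put $V_k=\prod_{0\le i<j\le k}(x_j-x_i)$. We use the identities of Andréief and Heine [11]. For functions $\psi_0,\dots,\psi_k$ and $\chi_0,\dots,\chi_k$, they read

$$\begin{gathered}\det\langle\psi_i\chi_j\rangle=\frac{\langle\det\psi_i(x_j)\,\det\chi_i(x_j)\rangle}{(k+1)!},\qquad H_k=\frac{\langle V_k^2\rangle}{(k+1)!},\\ H_{k-1}\,\pi_k(\varepsilon)=\frac1{k!}\Big\langle V_{k-1}^2\prod_{j<k}(\varepsilon-x_j)\Big\rangle .\end{gathered}\tag{5}$$

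Suppose the $\psi_i$ and their first $k+1$ derivatives are bounded. Column operations turn $\det\psi_i(x_j)$ into $V_k$ times the determinant of the divided differences $\psi_i[x_0,\dots,x_j]$. Each of these equals $\psi_i^{(j)}/j!$ at some point of $[-\ell,\ell]$. Therefore

$$\det\psi_i(x_j)=V_k\,[{\rm Wr}(\psi)+O(\ell)],\qquad{\rm Wr}(\psi)\equiv\det\left[\psi_i^{(j)}(0)/j!\right].\tag{6}$$

Since $V_k^2\ge0$, the error keeps its size under the averages (5):

$$\det\langle\psi_i\,\varepsilon^j\rangle=H_k\,[{\rm Wr}(\psi)+O(\ell)],\qquad\det\langle\psi_i\psi_j\rangle=H_k\,[{\rm Wr}(\psi)+O(\ell)]^2.\tag{7}$$

Now choose any $k+1$ of the coexisting phases and label them $0,\dots,k$. For $k$ properties $a,b,\dots$, let $\Delta(a,b,\dots)$ be the determinant whose row $A$ is $(1,a_A,b_A,\dots)$. With two phases this is the ordinary difference, $\Delta(a)=a_1-a_0$.

Dividing a set of functions by $D$ multiplies their matrix of Taylor coefficients by a triangular matrix with unit diagonal. Their Wronskian is unchanged, so

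$${\rm Wr}(r_0,\dots,r_k)=\Delta(w_1,\dots,w_k)\prod_{A=0}^kz_A=\Delta(w_1,\dots,w_k)+O(\sigma^2).\tag{8}$$

This step removes all reference to the remaining phases and to the amounts $n_A$.

Next write each moment as an average, $\overline{\varepsilon^j}_A=\langle x_j^{\,j}\,r_A(x_j)\rangle$, and antisymmetrize in $x_0,\dots,x_{k-1}$. With $x_k=\varepsilon$ held fixed,

$$\Delta\big(\overline\varepsilon,\dots,\overline{\varepsilon^{k-1}},p(\varepsilon)\big)=\frac{p_P(\varepsilon)}{k!}\,\big\langle V_{k-1}\det r_A(x_j)\big\rangle .$$

Insert Eqs. (6) and (8), and use $V_k=V_{k-1}\prod_{j<k}(\varepsilon-x_j)$, in which the product is at most $(2\ell)^k$ in modulus. Equation (5) then gives

$$\boxed{\;\Delta\big(\overline\varepsilon,\dots,\overline{\varepsilon^{k-1}},p(\varepsilon)\big)=H_{k-1}\,p_P(\varepsilon)\left[\Delta(w_1,\dots,w_k)\,\pi_k(\varepsilon)+O(\ell^{k+1})\right].\;}\tag{9}$$

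The first of Eqs. (7) gives the corresponding law for moments,

$$\Delta\big(\overline\varepsilon,\dots,\overline{\varepsilon^k}\big)=H_k\left[\Delta(w_1,\dots,w_k)+O(\ell)\right].\tag{10}$$

For $k=1$, Eq. (9) is Eq. (1). For any three phases it states that

$$(\overline\varepsilon_2-\overline\varepsilon_1)p_0+(\overline\varepsilon_0-\overline\varepsilon_2)p_1+(\overline\varepsilon_1-\overline\varepsilon_0)p_2\;\to\;\Delta(w_1,w_2)\left[\sigma^2\varepsilon^2-\langle\varepsilon^3\rangle\varepsilon-\sigma^4\right]p_P .$$

The first-order distributions of Ref. [4] make the left side of Eq. (9) vanish for every $k\ge2$. Its true size relative to $p_P$ is generically $\sigma^{k^2}$.

Each law contains one material constant. When that constant is nonzero, dividing Eq. (9) by Eq. (10) eliminates it and leaves $\pi_kp_P/\langle\pi_k^2\rangle$, because $H_k=H_{k-1}\langle\pi_k^2\rangle$. This ratio depends on the parent alone. There is no conflict with Ref. [7], which compared higher moments of only two phases: the law of order $k$ needs $k+1$ of them.

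These laws also cover parents with tails. Let the derivative bounds hold on a fixed interval $|\varepsilon|\le\ell_0$, and let the chosen phases have $n_A$ bounded away from zero. Let $\sigma\to0$ with each moment of $\varepsilon/\sigma$ bounded and $H_k/\sigma^{k(k+1)}$ bounded away from zero, as for Gaussian and Schulz parents. Since $r_A\le1/n_A$ everywhere, the region where some $|x_j|>\ell_0$ contributes less than any power of $\sigma$ to each average above. Elsewhere the error in Eq. (6) is $O(\max|x_j|)$. So Eq. (9) holds on that interval with $\ell$ replaced by $\sigma+|\varepsilon|$, and Eq. (10) holds with $\ell$ replaced by $\sigma$.

We return to parents of bounded range and ask where multi-phase states occur. Suppose the monodisperse substance has a multiple point, at which $m+1$ phases $A=0,\dots,m$ coexist. Let $t=(t_1,\dots,t_m)$ be fields measured from that point, any further fields being held fixed. Examples are $\beta=1/k_BT$, the reduced pressure $\Pi=\beta P$, and the chemical potentials of other components such as depletants. The Gibbs free energy per particle of phase $A$ is

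$$g_A[p]=I(p|p_P)+\gamma_A[p;t],\qquad I(p|q)\equiv\int p\ln(p/q).\tag{11}$$

A term $\int p\ln p_P$ has been dropped, since the lever rule fixes its total. The derivative $u_A=\delta\gamma_A/\delta p$ equals $\mu_A^{\rm ex}$ up to a constant. The derivatives $X_{iA}=\partial\gamma_A/\partial t_i$ are the energy, volume, *etc.*, per particle.

To state the smoothness required, let $\mathcal F$ be the Sobolev space of functions on $[-\ell_0,\ell_0]$ with $m+2$ square-integrable derivatives. It is a Hilbert space and a Banach algebra, and its members have $m+1$ bounded derivatives. Distributions belong to the dual space $\mathcal F^*$, whose norm is written $\|\cdot\|$. Let $\delta$ be the monodisperse distribution. For any normalized $p,p'$ on $[-\ell,\ell]$, Taylor's theorem gives

$$\|p_P-\delta\|=O(\sigma^2),\qquad\|p-p'\|\le O(\ell)\int|p-p'|.\tag{12}$$

We make three assumptions near $(p,t)=(\delta,0)$.

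(i) Each $\gamma_A$ is three times continuously differentiable on $\mathcal F^*\times\mathbb R^m$.

(ii) The values $\gamma_A[\delta;0]$ are equal, and any other phase lies higher by a fixed positive amount.

(iii) The fields unfold the multiple point: $J\equiv\Delta(X_1,\dots,X_m)\ne0$ there.

Assumption (i) is a precise version of the regularity presupposed in Refs. [3–6]. It does not require the free energy to depend on finitely many moments, or to be analytic. It holds, for example, if the excess Helmholtz free energy is a smooth function of the fields and of finitely many smoothly weighted moment densities, and each phase has finite compressibility.

We first treat the amounts $n$ as given. Equations (3), with $w_A=\exp[u_A(0)-u_A]$, define a map of the unknowns $(z_A,p_A)\in\mathbb R\times\mathcal F^*$:

$$z_A\mapsto\frac1{\langle w_A/D\rangle},\qquad p_A\mapsto\frac{(w_A/D)\,p_P}{\langle w_A/D\rangle}.$$

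This map is twice continuously differentiable in the unknowns and in $(n,t,p_P)$. At $p_P=\delta$ it is *constant*, with value $(1,\delta)$, since $w_A(0)=D(0)=1$. By Eq. (12), its derivatives with respect to the unknowns, $n$ and $t$ are therefore $O(\sigma^2)$. Compactness makes this uniform for $n$ in the closed simplex and $t$ in a small closed ball.

The map is thus a contraction near $(1,\delta)$. Its fixed point is twice continuously differentiable in the parameters. It equals $(1,\delta)+O(\sigma^2)$, and its first derivatives in $n$ and $t$ are $O(\sigma^2)$.

This solution is the global minimum of the free energy at the given $n$. To see why, define

$$\lambda_A=\ln z_A+\gamma_A[p_A;t]+u_A(0)-\int u_Ap_A .$$

Substituting $\ln r_A$ from Eq. (3) into Eq. (11) gives, for any normalized $p$,

$$g_A[p]=\lambda_A-\int p\ln D+I(p|p_A)+\Big\{\gamma_A[p]-\gamma_A[p_A]-\int u_A\,(p-p_A)\Big\}.$$

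The term in braces is $O(\|p-p_A\|^2)$. Equation (12) and Pinsker's inequality $(\int|p-q|)^2\le2I(p|q)$ [12] then yield

$$g_A[p]=\lambda_A-\int p\ln D+[1+O(\ell^2)]\,I(p|p_A).\tag{13}$$

Put $\Phi(n,t)=\sum n_Ag_A[p_A]$. For any other partition of the parent, $\sum n'_Ap'_A=p_P$, Eq. (13) gives

$$\sum_An'_Ag_A[p'_A]=\Phi(n,t)+\sum_A(n'_A-n_A)\lambda_A+[1+O(\ell^2)]\sum_An'_A\,I(p'_A|p_A).\tag{14}$$

The last sum is non-negative. Taking $n'=n$ shows that $\Phi$ is the minimum at given $n$, attained only by the $p_A$. Splitting one phase into several cannot lower it, by Eq. (13), and further phases are excluded by (ii). Taking general $n'$ shows that $\Phi$ is convex in $n$, with $\partial\Phi/\partial n_A=\lambda_A-\lambda_0$ when $n_0$ is eliminated.

All $m+1$ phases therefore coexist stably if and only if $n$ is interior to the simplex and the $\lambda_A$ are equal. Now $\lambda_A=\gamma_A[\delta;t]+O(\sigma^2)$, and the same holds for first derivatives. By (iii) and the implicit function theorem, each $n$ determines exactly one small $t$, and $t(n)=O(\sigma^2)$. The states with all phases present are thus parametrized by the open simplex. In them, $w_{jA}$ and $X_{iA}$ differ from their values at the monodisperse multiple point by $O(\sigma^2)$.

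The extent of the multi-phase region is controlled by the Hessian $K=\partial^2\Phi/\partial n^2$. This matrix is nearly singular, so low-order estimates of its entries do not determine its determinant. We need an estimate with small *relative* error in every direction.

Take $n'=n+\tau c$ with $\sum c_A=0$, and put $\psi_c=\sum c_Ar_A$, so that $\langle\psi_c\rangle=0$. By joint convexity of $I$ [12], the last sum in Eq. (14) is at least

$$I\Big(p_P\,\Big|\sum_An'_Ap_A\Big)=-\langle\ln(1+\tau\psi_c)\rangle=\tfrac12\tau^2\langle\psi_c^2\rangle+O(\tau^3).$$

The trial partition $p'_A=p_A-\tau\psi_cp_P$ obeys the lever rule. It makes that sum equal to $\frac12\tau^2\langle\psi_c^2\sum n_A/r_A\rangle+O(\tau^3)$. Since $\sum n_Ar_A=1$,

$$\sum_A\frac{n_A}{r_A}=1+\sum_An_A\frac{(r_A-1)^2}{r_A}=1+O(\ell^2).$$

Minimizing Eq. (14) over the $p'_A$ and letting $\tau\to0$, we obtain

$$c\cdot Kc=[1+O(\ell^2)]\,\langle\psi_c^2\rangle\qquad\text{for every }c.\tag{15}$$

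In particular $0\le K\le O(\ell^2)$. On any subspace, the determinants of the two quadratic forms in Eq. (15) agree to a factor $1+O(\ell^2)$, however small they are.

An experiment may fix some extensive variables in place of their fields, as when the volume is fixed in place of the pressure. Split $t=(t',t'')$, where $t'$ has $s$ components and $0\le s\le m$. Take as controls

$$y=(X_1,\dots,X_s,\,t_{s+1},\dots,t_m),\qquad X_i=\frac{\partial\Phi}{\partial t_i}=\sum_An_AX_{iA}.$$

Gibbs' rule allows the monodisperse substance at most $s+1$ phases on an open set of these controls. The number of surplus phases is therefore $k=m-s$. We seek the volume $\Omega$ of the image of the simplex under $n\mapsto y$.

Let $G=\partial^2\Phi/\partial n\,\partial t$, so that $G_{Ai}=X_{iA}-X_{i0}+O(\sigma^2)$ and $\det G=J+O(\sigma^2)$. Let $G'$ consist of its first $s$ columns, and let $S=\partial^2\Phi/\partial t'^2$, which is bounded. Dividing the Jacobian of $(n,t)\mapsto(\partial_n\Phi,y)$ by that of $(n,t)\mapsto(\partial_n\Phi,n)$ gives, at coexistence,

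$$\left|\det\frac{\partial y}{\partial n}\right|=\frac{|\det Q|}{|\det G|},\qquad Q=\begin{pmatrix}K&G'\\G'^{\,T}&S\end{pmatrix}.\tag{16}$$

Use the rows $c^1,\dots,c^m$ of $G^{-1}$ as a basis for changes of $n$, completing each by $c^i_0=-\sum_{A\ge1}c^i_A$. Divide $K$ into blocks of sizes $s$ and $k$ in this basis. Then

$$\frac{\det Q}{(\det G)^2}=\det\begin{pmatrix}K_{11}&K_{12}&1\\K_{21}&K_{22}&0\\1&0&S\end{pmatrix}=\pm\det K_{22}\,\det(1-\Sigma S),$$

where $\Sigma=K_{11}-K_{12}K_{22}^{-1}K_{21}$. Positivity of $K$ gives $0\le\Sigma\le K_{11}=O(\ell^2)$, so the last factor is $1+O(\ell^2)$. (If $K_{22}$ is singular, positivity makes its null vector a null vector of $Q$, and both determinants vanish.) Writing $\psi_i$ for $\psi_{c^i}$ and applying Eq. (15),

$$\left|\det\frac{\partial y}{\partial n}\right|=|J|\,\det\langle\psi_i\psi_j\rangle_{i,j>s}\,[1+O(\ell^2)].\tag{17}$$

Each $\psi_i$ has zero mean, so adjoining the constant function $1$ leaves this Gram determinant unchanged. By Eq. (7) it equals $H_k[{\rm Wr}(1,\psi_{s+1},\dots,\psi_m)+O(\ell)]^2$.

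To evaluate the Wronskian, multiply its functions by $D$, and use $z_A=1+O(\sigma^2)$ and $\sum_Ac_A^i=0$. Up to $O(\sigma^2)$, it becomes the $k\times k$ determinant of $\sum_Ac^i_Aw_{jA}$, with $i>s$ and $1\le j\le k$. Define the $m\times k$ matrix $L_{Aj}=w_{jA}-w_{j0}$. The matrix $G^{-1}(G'\;L)$ is block triangular, and its diagonal blocks are the identity and the $k\times k$ matrix just described. Hence

$${\rm Wr}(1,\psi_{s+1},\dots,\psi_m)=\frac WJ+O(\sigma^2),\qquad W\equiv\Delta(X_1,\dots,X_s,w_1,\dots,w_k),\tag{18}$$

with $W$ evaluated at the monodisperse multiple point. To leading order, the Jacobian is the same throughout the simplex.

It remains to show that $n\mapsto y$ is one-to-one when $W\ne0$ and $H_k>0$. Two coexistence states with equal $y$ have equal $t''$, $\partial_n\Phi$ and $\partial_{t'}\Phi$. Their difference $(\delta n,\delta t')$ is therefore annihilated by the average of $Q$ along the segment joining them.

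Build the basis $c^i$ from the average of $G$. On the segment $t=O(\sigma^2)$, so Eqs. (15) and (18) hold in this one basis at every point of it. Thus $K_{22}$ is positive definite all along the segment, and so is its average. The block calculation above then shows that the average of $Q$ is invertible, and the two states coincide.

Integrating Eq. (17) over the simplex, whose volume is $1/m!$, we conclude that for $W\ne0$

$$\boxed{\;\Omega=\frac{H_k}{m!}\;\frac{\Delta(X_1,\dots,X_s,w_1,\dots,w_k)^2}{|\Delta(X_1,\dots,X_m)|}\;[1+O(\ell)].\;}\tag{19}$$

If $W=0$, the same integration gives the bound $\Omega=O(\ell^2H_k)$.

Equation (19) is a quantitative phase rule. For $k=0$ it gives the volume of the ordinary tie simplex. One, two and three surplus phases occupy volumes of order $\sigma^2$, $\sigma^6$ and $\sigma^{12}$, of which only the first is accessible to second-order theory. The relative error is uniform in the parent's shape, even when $H_k$ is arbitrarily small. If the parent has $k$ species or fewer, then $H_k=0$, the Jacobian vanishes identically and $\Omega=0$ exactly. That is Gibbs' rule for a finite mixture.

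The condition $W\neq0$ can be met for every $m$. For example, take $s=0$ and $\gamma_A=t_A+a_A\overline\varepsilon$, with $t_0=0$ and distinct $a_A$. Then $J=1$ and $|W|=\prod_{A<B}|a_A-a_B|\big/\prod_{j\le m}j!$.

The interactions can also be eliminated from Eq. (19). Build the $c^i$ from the actual differences $X_{iA}-X_{i0}$. The block reduction leading to Eq. (18), followed by the first of Eqs. (7), gives $\Delta(X_1,\dots,X_s,\overline\varepsilon,\dots,\overline{\varepsilon^k})=H_k[W+O(\ell)]$. Hence, for $W\neq0$ and $H_k>0$,

$$\Omega=\frac{\Delta\big(X_1,\dots,X_s,\overline\varepsilon,\dots,\overline{\varepsilon^k}\big)^2}{m!\,H_k\,|\Delta(X_1,\dots,X_m)|}\,[1+O(\ell)].\tag{20}$$

Measurements on the phases of a single sample thus predict the size of the whole multi-phase region, with no adjustable constant.

We turn to convergence. The small-width expansion is obtained by replacing each $\langle\varepsilon^j\rangle$ by $\zeta^j\langle\varepsilon^j\rangle$, expanding in $\zeta$, and setting $\zeta=1$. We expand at fixed amounts $n$, since at fixed fields the set of phases changes with the width.

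Replace $\mathcal F$ by the algebra of power series $\sum h_j\varepsilon^j$ with $\sum(1+j)^2R^{2j}|h_j|^2<\infty$, and suppose that the $\gamma_A$ are holomorphic near $(\delta,0)$. Decreasing $R$ makes each $w_A-1$ small in this algebra, so that $D$ is invertible. The scaled parent is a holomorphic $\mathcal F^*$-valued function for $|\zeta|\ell<R$. It lies within $O(|\zeta|^2\ell^2)$ of $\delta$, whatever its shape.

The contraction above is now holomorphic in its parameters. So are its fixed point and the implicit function $t(n)$. The fields and all daughter moments are therefore holomorphic for $|\zeta|<\ell_*/\ell$, where $\ell_*>0$ depends on the substance but not on $n$ or on the parent. *The expansion converges geometrically for every parent with $\ell<\ell_*$.*

The best such bound can be found for two ideal solutions, $\gamma_0=0$ and $\gamma_1=t+a\overline\varepsilon$, for which $a=\Delta\mu_1^{\rm ex}$. With $0<n_1<1$ and $\xi=(n_0/n_1)e^t$, we have $n_1r_1=1/(1+\xi e^{a\varepsilon})$. Normalization for the scaled parent is the Rachford–Rice equation [10],

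$$F(\xi)\equiv\Big\langle\frac1{1+\xi e^{a\zeta\varepsilon}}\Big\rangle=n_1 .$$

In the strip $|a|\,\ell\,|{\rm Im}\,\zeta|<\pi/2$, the exponential has positive real part. Then $F$ is holomorphic for ${\rm Re}\,\xi\ge0$, with $F(0)=1$ and $F(\infty)=0$. On the imaginary axis, ${\rm Im}\,F$ and ${\rm Im}\,\xi$ have opposite signs, so the image of that axis winds once around $n_1$. By the argument principle there is exactly one root with ${\rm Re}\,\xi>0$, and it is simple. This root, and with it $t$ and the daughter moments, is holomorphic throughout the strip. The expansion therefore converges, for every parent and every $n_1$, when

$$\ell\,|\Delta\mu_1^{\rm ex}|<\pi/2.\tag{21}$$

The constant cannot be increased. For two equally abundant species at $\pm\ell$, the equation for $\xi$ is quadratic, with discriminant $(1-2n_1)^2\cosh^2(a\zeta\ell)+4n_0n_1$. This has simple zeros, which are branch points of $\xi$, approaching $a\zeta\ell=\pm i\pi/2$ as $n_1\to0$.

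Nor can the range $\ell$ be replaced by the standard deviation. For a symmetric parent and $n_1=\frac12$, the root is $\xi=1$ and $\overline\varepsilon_1=-\langle\varepsilon\tanh(a\varepsilon/2)\rangle$. The partial-fraction series $\tanh(x/2)=4x\sum_{l\ge0}[x^2+(2l+1)^2\pi^2]^{-1}$ shows that the term of order $2j$ has modulus at least $4|a|^{2j-1}\langle\varepsilon^{2j}\rangle/\pi^{2j}$. For $a\neq0$ and a parent of unbounded range, these terms grow without limit. So for a Gaussian parent the series diverges at every nonzero width.

As an application, consider an ordinary triple point. The fields are $(\Pi-\Pi_t,\beta-\beta_t)$, and $X=(v,E)$ gives the volume and energy per particle. Equation (19) gives the leading areas of the three-phase region in the two usual planes:

$$\Omega_{\Pi\beta}\simeq\frac{H_2\,\Delta(w_1,w_2)^2}{2|\Delta(v,E)|},\qquad\Omega_{v\beta}\simeq\frac{\sigma^2\,\Delta(v,w_1)^2}{2|\Delta(v,E)|}.\tag{22}$$

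The amounts of the phases can be made explicit. We have $\lambda_A=\gamma_A[\delta;t]+\ln z_A+O(\sigma^4)$. Expanding $z_A$ from Eq. (3), equality of the $\lambda_A$ becomes

$$X_A\cdot t=\sigma^2\Big(w_{2A}-w_{1A}\sum_Bn_Bw_{1B}\Big)+\text{const}+O(\ell\sigma^2),$$

with the same constant in each phase. Applying $\Delta(v,\cdot)$ to both sides gives

$$(\beta-\beta_t)\,\Delta(v,E)=\sigma^2\Big[\Delta(v,w_2)-\Delta(v,w_1)\sum_Bn_Bw_{1B}\Big]+O(\ell\sigma^2).\tag{23}$$

When $\Delta(v,w_1)\ne0$, this equation and $v=\sum n_Av_A$ determine all three amounts. This accounts for the extra condition noticed in Ref. [5]: it fixes the one amount that the monodisperse lever rule leaves free.

Particles that differ only in size need separate treatment. Suppose the interactions are unchanged when all radii and separations are scaled together. In three dimensions, a pure system of species $\varepsilon$ then has $\gamma=\gamma[\delta;\Pi(1+\varepsilon)^3,\beta]-3\ln(1+\varepsilon)$. Differentiation gives the known relation $\mu_1^{\rm ex}=3(\Pi v-1)$ [5,6]. Hence $\Delta(v,w_1)=0$, and the second area in Eq. (22) vanishes at order $\sigma^2$.

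Equation (17) still applies, with $s=k=1$. The vector $c=c^2$ satisfies $\sum c_A=0$ and $\sum c_Av_A=O(\sigma^2)$, so now also $\sum c_Aw_{1A}=O(\sigma^2)$. Further, $\sum c_Aw_{2A}=\Delta(v,w_2)/J+O(\sigma^2)$. It follows that

$$\psi_c=\frac{\Delta(v,w_2)}{J}\,(\varepsilon^2-\sigma^2)+O(\ell^3),$$

the constant term being fixed by $\langle\psi_c\rangle=0$.

Take a parent of fixed shape with $\langle\varepsilon^4\rangle>\sigma^4$, and suppose $\Delta(v,w_2)\ne0$. Then $K_{22}>0$, and $n\mapsto y$ is one-to-one by the same averaging argument. Integration of Eq. (17) gives

$$\Omega_{v\beta}=\frac{(\langle\varepsilon^4\rangle-\sigma^4)\,\Delta(v,w_2)^2}{2|\Delta(v,E)|}\,[1+O(\sigma)].\tag{24}$$

The range of $v$ remains of order one. At a given density, three phases therefore coexist over a temperature interval of order $\sigma^4$, compared with $\sigma^2$ for generic polydispersity. Moreover $\Delta(w_1,w_2)=-3\Pi_t\,\Delta(v,w_2)$, so the material constants cancel from the ratio of the two areas:

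$$\frac{\Omega_{\Pi\beta}}{\Omega_{v\beta}}\simeq9\,\Pi_t^2\left[\sigma^2-\frac{\langle\varepsilon^3\rangle^2}{\langle\varepsilon^4\rangle-\sigma^4}\right].\tag{25}$$

The orthogonal polynomials of the parent thus govern both the compositions of coexisting phases and the extent of their coexistence. The two results have different scopes. The fractionation laws need only a smooth dependence of $\mu^{\rm ex}$ on the species. The phase rule rests on assumptions (i)–(iii), which have not been derived here from a Hamiltonian, and which exclude critical points and phases with no monodisperse counterpart. The sharp constant in Eq. (21) is established only for two ideal solutions. Its value for non-ideal phases, and the extension to several polydisperse attributes, remain to be worked out.

---

[1] P. Sollich, J. Phys.: Condens. Matter **14**, R79 (2002), and references therein.

[2] L. Bellier-Castella, M. Baus and H. Xu, *Three-phase fractionation of polydisperse fluids*, arXiv:cond-mat/0105522.

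[3] R. M. L. Evans, D. J. Fairhurst and W. C. K. Poon, Phys. Rev. Lett. **81**, 1326 (1998).

[4] R. M. L. Evans, Phys. Rev. E **59**, 3192 (1999).

[5] R. M. L. Evans, J. Chem. Phys. **114**, 1915 (2001).

[6] P. Sollich, Phys. Rev. Lett. **100**, 035701 (2008).

[7] H. Xu and M. Baus, Phys. Rev. E **61**, 3249 (2000).

[8] F. Lado, Phys. Rev. E **54**, 4411 (1996); R. L. Cotterman and J. M. Prausnitz, Ind. Eng. Chem. Process Des. Dev. **24**, 434 (1985).

[9] S. Barthelmé and K. Usevich, *Spectral properties of kernel matrices in the flat limit*, arXiv:1910.14067.

[10] H. H. Rachford and J. D. Rice, J. Petrol. Technol. **4**(10), 19 (1952); M. L. Michelsen, Comput. Chem. Eng. **18**, 545 (1994).

[11] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975), Chap. II; P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, Princeton, 2010).

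[12] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, Hoboken, 2006).
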